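\documentclass[12pt]{amsart}

\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Int}{\mathbf{Z}}
\newcommand{\nint}{\mathbf{N}}
\newcommand{\Real}{\mathbf{R}}
\newcommand{\vrtx}{V_\Lat}
\newcommand{\prd}{P_\Lat}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Top}{\mathrm{Top}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Embedded Primes of the Vertex Ideal: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho\c{s}ten and Maclagan proved that in codimension two no embedded
prime of the vertex ideal is indexed by a face of the cone spanned by
the configuration. We give a short proof, which comes down to two
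inequalities and applies to every two-dimensional lattice. We also
give brief proofs of their results on the generators, the radical and
the product ideal.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short, self-contained proof of a
theorem of Ho\c{s}ten and Maclagan \cite{HM} on the embedded primes of
the following monomial ideal.

\begin{definition}
Let $\Lat \subseteq \Int^n$ be a lattice of dimension $m$. The {\em
fiber} through $u \in \nint^n$ is the polyhedron $P_u =
\conv((u+\Lat) \cap \nint^n)$. The {\em vertex ideal} $\vrtx \subseteq
k[x_1,\ldots,x_n]$ is spanned by the monomials $x^u$ such that $u$ is
not a vertex of $P_u$.
\end{definition}

The basic case is $\Lat = \ker(A) \cap \Int^n$ for an integer matrix
$A = [a_1 \ldots a_n]$, where $m$ is the codimension of the toric ideal
of $A$. The fibers are then the integer hulls of the programs with
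constraint matrix $A$, and $\vrtx$ is the intersection of the monomial
initial ideals of the toric ideal \cite[Theorem 2.3]{HM}. Interest in
its associated primes also comes from series solutions of
hypergeometric systems \cite{SST}.

These primes have the form $\mathcal{P}_\tau = \langle x_i : i \notin
\tau \rangle$. Suppose that $m=2$ and $\Lat \cap \nint^n = \{0\}$.
Theorem 3.11 of \cite{HM} says that if $\mathcal{P}_\tau$ is embedded,
then $\cone\{a_i : i \in \tau\}$ is not a face of
$\cone\{a_1,\ldots,a_n\}$, and that $\langle x_1,\ldots,x_n\rangle$ is
not associated. Of the structure theorems in \cite{HM} this one has
the most involved proof, and it is our main target. That proof, the
only one we know of, has three stages. It describes the standard pairs
of $\vrtx$ by polyhedra, following Ho\c{s}ten and Thomas \cite{HT}. It
uses oriented matroid duality to pass from a face to a polygon.
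Finally it proves a lemma on lattice points in polygons, by a case
analysis followed by a study of how the edges are arranged around the
boundary.

In Section 2 we restate the definition of $\vrtx$ in terms of positive
dependencies among lattice vectors. The descriptions of the generators
and of the radical in \cite{HM} follow in a few lines, the second one
without initial ideals or triangulations.

In Section 3 we prove the main theorem. From the proof of \cite[Lemma
3.9]{HM} we keep the idea of taking the cone $K$ spanned by two
lattice vectors $v,w$ at a vertex, and of locating a point in $-K$.
The new step is to show, by two inequalities, that the single vector
$v+w$ is negative in every coordinate outside $\tau$. This replaces
all three stages above.

In Section 4 we compare $\vrtx$ with the product ideal. Here one linear
form replaces the case analysis of \cite[Proposition 4.3]{HM}.

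None of our proofs uses a result of \cite{HM}. We do not revisit the
computer counterexamples on Gr\"obner cones given there; a conceptual
construction of such examples is due to Ho\c{s}ten, Maclagan and
Sturmfels \cite[Section 5]{HMS}.

\section{Positive Dependencies, the Generators and the Radical}

We first put the definition of $\vrtx$ in the form used throughout.
Inequalities between vectors are meant coordinatewise, and $e_j$ is the
$j$-th unit vector.

\begin{definition}
A {\em positive dependency} is a relation $c_1z_1 + \cdots + c_rz_r =
0$ with $r \geq 1$, real numbers $c_l > 0$, and nonzero vectors $z_l
\in \Lat$. It lies {\em below} $u \in \nint^n$ if $z_l \leq u$ for all
$l$.
\end{definition}

\begin{lemma} \label{dependency}
We have $x^u \in \vrtx$ if and only if some positive dependency lies
below $u$.
\end{lemma}

\begin{proof}
The points of $(u+\Lat) \cap \nint^n$ other than $u$ are the points
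$u-z$ with $0 \neq z \in \Lat$ and $z \leq u$. So $u$ is not a vertex
of $P_u$ exactly when it is a convex combination $\sum c_l(u-z_l)$ of
such points. This equation says $\sum c_lz_l = 0$, and any positive
dependency can be scaled so that $\sum c_l = 1$.
\end{proof}

The condition persists when $u$ increases, which confirms that $\vrtx$
is an ideal. The dependency $z+(-z)=0$ gives a familiar test for
vertices of integer hulls; see for instance \cite[Lemma 2]{BJK}.

The {\em Graver basis} $Gr_\Lat$ is the union, over all closed
orthants, of the minimal generating sets of the monoids of vectors of
$\Lat$ in those orthants. A {\em positive circuit} is a minimal subset
of $Gr_\Lat$ that carries a positive dependency. We write $z^+$ for
the positive part of $z$. The next result is \cite[Theorem 2.8]{HM},
and its proof is a condensed form of the one given there.

\begin{theorem} \label{generators}
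The monomials $\lcm(x^{g^+} : g \in C)$, where $C$ runs over the
positive circuits, generate $\vrtx$.
\end{theorem}

\begin{proof}
They lie in $\vrtx$ by Lemma \ref{dependency}. Conversely, take a
positive dependency below $u$, and write each of its vectors $z$ as a
sum of Graver elements from an orthant containing $z$. Each summand
$g$ has $g^+ \leq z^+ \leq u$. So the summands carry a positive
dependency below $u$, and they include a positive circuit, whose
monomial divides $x^u$.
\end{proof}

Let $b_1,\ldots,b_n \in \Int^m$ be the rows of a matrix whose columns
are a basis of $\Lat$. The following is \cite[Theorem 2.10]{HM}.

\begin{theorem} \label{radical}
We have $\rad(\vrtx) = \bigcap_\sigma \langle x_i : i \in \sigma
\rangle$, where $\sigma$ runs over the $m$-element sets for which
$\{b_i : i \in \sigma\}$ is a basis of $\Real^m$. In particular, every
minimal prime of $\vrtx$ has codimension $m$.
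\end{theorem}

\begin{proof}
Let $u \in \nint^n$ have support $\rho$. The vectors of a positive
dependency below a multiple of $u$ are nonpositive outside $\rho$, and
so they vanish there. Conversely, if $0 \neq z \in \Lat$ vanishes
outside $\rho$, then $z+(-z)=0$ lies below a multiple of $u$. Thus
$x^u \in \rad(\vrtx)$ if and only if a nonzero vector of $\Lat$
vanishes outside $\rho$. This means that $\{b_i : i \notin \rho\}$
does not span $\Real^m$, that is, that $\rho$ meets every $\sigma$.
\end{proof}

\section{Associated Primes in Codimension Two}

The main theorem is a quick consequence of the following lemma.

\begin{lemma} \label{key}
Let $\dim(\Lat) = 2$ and $x^u \notin \vrtx$. Then there is a vector $d
\in \Lat$ such that $d_j < 0$ whenever $x_jx^u \in \vrtx$.
\end{lemma}

\begin{proof}
For each $j$ with $x_jx^u \in \vrtx$, fix a positive dependency below
$u+e_j$; if there is no such $j$, take $d=0$. Call a vector of this
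dependency {\em old} if it is $\leq u$, and {\em new} otherwise. Some
vector is new, because $x^u \notin \vrtx$. Some vector is old, because
all new ones have $j$-th coordinate $u_j+1>0$.

Let $K$ be the cone spanned by the finitely many old vectors, for all
$j$ together. They carry no positive dependency, since $x^u \notin
\vrtx$, so $K$ is a pointed cone in the plane spanned by $\Lat$. Hence
$K$ is spanned by two old vectors $v$ and $w$, possibly equal. We
claim that $d = v+w$ works.

Suppose that $x_jx^u \in \vrtx$ but $d_j \geq 0$, so that $-v_j \leq
w_j \leq u_j$. Let $y$ be the average of the new vectors in the $j$-th
dependency, weighted by their coefficients. Then $y_j > u_j$, we have
$y_i \leq u_i$ for $i \neq j$, and the dependency shows that $-y \in
K$. Write $y = -sv-tw$, where by symmetry we may assume $s \geq t \geq
0$. The $j$-th coordinate gives
$$u_j \;<\; y_j \;=\; (s-t)(-v_j) - td_j \;\leq\; (s-t)u_j,$$
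and therefore $s > 1+t$. Every other coordinate now gives
$$s(-v_i) \;=\; y_i + tw_i \;\leq\; (1+t)u_i \;\leq\; su_i.$$
Thus $-v \leq u$, and the dependency $v+(-v)=0$ lies below $u$. This
contradicts $x^u \notin \vrtx$.
\end{proof}

Parts (2) and (3) of the next theorem contain \cite[Theorem 3.11]{HM}.

\begin{theorem} \label{main}
Let $\Lat \subseteq \Int^n$ be any two-dimensional lattice, and let
$\mathcal{P}_\tau$ be an associated prime of $\vrtx$.
\begin{enumerate}
\item Some $d \in \Lat$ has $d_j<0$ for all $j \notin \tau$.
\item If $\Lat \cap \nint^n = \{0\}$, then $\mathcal{P}_\tau \neq
\langle x_1,\ldots,x_n \rangle$.
\item If $\Lat = \ker(A) \cap \Int^n$ for an integer matrix $A = [a_1
\ldots a_n]$ and $\mathcal{P}_\tau$ is embedded, then $\cone\{a_i : i
\in \tau\}$ is not a face of $\cone\{a_1,\ldots,a_n\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $\mathcal{P}_\tau = (\vrtx : f)$, and let $x^u$ be a monomial
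of $f$ that is not in $\vrtx$. For $j \notin \tau$ the monomial ideal
$\vrtx$ contains $x_jf$, and hence $x_jx^u$. Now apply Lemma
\ref{key}.

(2) If $\tau$ were empty, $-d$ would be a nonzero vector of $\Lat \cap
\nint^n$.

(3) Suppose that $\cone\{a_i : i \in \tau\}$ is the face cut out by a
linear form $\varphi$ that is nonnegative on all columns of $A$. Then
$$0 \;=\; \varphi(Ad) \;=\; \sum_{j \notin \tau} d_j\,\varphi(a_j),$$
so $\varphi$ vanishes on every column, and the face is the whole cone.
It follows that $|\tau| \geq \mathrm{rank}(A) = n-2$. So
$\mathcal{P}_\tau$ has codimension at most two, and it is a minimal
prime by Theorem \ref{radical}.
\end{proof}

\begin{remark}
The polygon lemma \cite[Lemma 3.9]{HM} is not needed above, but the
same argument proves it. Let $Q \subseteq \Real^2$ be given by real
inequalities $b_i \cdot x \leq u_i$, and translate so that a chosen
vertex of $\conv(Q \cap \Int^2)$ is the origin. In the proof of Lemma
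\ref{key}, read $b_i \cdot z$ for $z_i$, and take the $j$-th dependency
among the lattice points satisfying all inequalities but the $j$-th.
We obtain $d \in \Int^2$ with $b_j \cdot d<0$ for every inequality
whose deletion destroys the vertex. If every deletion did so, $Q$
would contain the ray spanned by $d$, and could not be a polygon.
\end{remark}

Embedded primes do occur in codimension two, as a small example shows.

\begin{example}
Let $\Lat = \ker(A) \cap \Int^4$, where
$$A = \left[\begin{array}{cccc} 1&1&0&3\\ 2&0&1&3 \end{array}\right].$$
A basis of $\Lat$ is $v = (-2,-1,1,1)$, $w = (1,-1,-2,0)$. Put $u =
(1,1,1,1)$. If $s,t \in \Int$ and the first three coordinates of
$sv+tw$ are at most $1$, then adding consecutive coordinates gives
$-3s \leq 2$ and $-3t \leq 2$, so $s,t \geq 0$. Hence $x_4^Nx^u \notin
\vrtx$ for all $N \geq 0$. On the other hand, the dependencies
$$v+(-v)=0, \qquad v+w+(-v-w)=0, \qquad w+(-w)=0$$
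lie below $u+e_1$, $u+e_2$ and $u+e_3$ respectively. So $(\vrtx : x^u)
= \langle x_1,x_2,x_3 \rangle$ is an embedded prime. Here $d = v+w =
(-1,-2,-1,1)$, and $a_4$ lies in the interior of the cone.
\end{example}

\section{Comparison with the Product Ideal}

Write $|z|$ for the vector of absolute values of the coordinates of
$z$. The {\em product ideal} of \cite{HM} is $\prd = \langle x^{|g|} :
g \in Gr_\Lat \rangle$. It contains $x^{|z|}$ for every nonzero $z \in
\Lat$, since $z$ is a sum of Graver elements from one orthant. The
dependencies $g+(-g)=0$ show that $\prd \subseteq \vrtx$. The next
lemma is a converse for two coordinates at a time.

\begin{lemma} \label{twocoords}
If $x^u \in \vrtx$, then for any indices $i,j$ there is a nonzero $z
\in \Lat$ with $|z_i| \leq u_i$ and $|z_j| \leq u_j$.
\end{lemma}

\begin{proof}
Take a positive dependency below $u$. A linear form cannot be negative
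on all of its vectors, so one of them satisfies
$$\frac{z_i}{u_i+1} + \frac{z_j}{u_j+1} \geq 0.$$
Both fractions are less than $1$, so both are greater than $-1$. The
claim follows because $z$ is integral.
\end{proof}

Let $\Top(M)$ denote the intersection of the top-dimensional primary
components of an ideal $M$. We recover the equalities in Proposition
4.3 and Corollaries 4.7 and 4.8 of \cite{HM}.

\begin{theorem}
For every lattice, $\rad(\prd) = \rad(\vrtx)$. If $\dim(\Lat) = 2$,
then $\Top(\prd) = \Top(\vrtx)$. If $\Lat \subseteq \Int^2$, then $\prd
= \vrtx$.
\end{theorem}

\begin{proof}
Let $x^u \in \vrtx$. The proof of Theorem \ref{radical} gives a
nonzero $z \in \Lat$ that vanishes outside the support of $u$. Then
$x^{|z|} \in \prd$ divides a power of $x^u$, so the radicals agree.

If $\dim(\Lat)=2$, the common minimal primes have the form $\langle
x_i,x_j \rangle$. The primary component of a monomial ideal at such a
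minimal prime is obtained by setting all other variables equal to $1$
in its generators. After this substitution, Lemma \ref{twocoords} says
that every monomial of $\vrtx$ is divisible by a monomial of $\prd$.
So the components agree. If $n=2$, the lemma says this without any
substitution.
\end{proof}

\end{document}
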